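\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\K}{K}
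\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The global Galois structure of unit groups and class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Galois modules occur as unit groups of number fields, working over $\Z$ rather than over $\Z_p$. Chinburg's $\Omega(3)$ conjecture predicts a relation between the unit group and the class group of a $G$-extension in the Grothendieck group of $\Z[G]$. We prove, unconditionally and for every finite group $G$, that every pair of classes allowed by this relation occurs. We also prove that, apart from finitely many primes, there is no other additive relation of this kind. For $G$ of odd prime power order we solve the inverse problem for unit groups up to free summands: every lattice allowed by the Dirichlet--Herbrand theorem occurs. The proofs use base changes that alter the class group by a prescribed module and an induced module.
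\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $G$ be a non-trivial finite group. By a \emph{$G$-extension} we mean a Galois extension $F/K$ of number fields together with an identification of its Galois group with $G$. Throughout, $F$ will be totally real. By the theorems of Dirichlet and Herbrand, the \emph{unit lattice} $E_F=\cO_F^\times/\{\pm1\}$ satisfies
\begin{equation}\label{eq:Herbrand}
(\Q\otimes E_F)\oplus\Q\cong\Q[G]^{[K:\Q]}.
\end{equation}
It is a classical problem to decide which $\Z[G]$-lattices occur as unit lattices.

The problem has a local half, which asks for the completions $\Z_\ell\otimes E_F$, and a global half, which asks for the ideal class that distinguishes $E_F$ from the other lattices with the same completions. If $K=\Q$ and $G$ has prime order $\ell$, then only the global half is present: $E_F$ is isomorphic to an ideal of $\Z[\zeta_\ell]$, whose class was related to the class number of $F$ by Brumer \cite{Bru}. On the local half there has been much recent progress. Burns, Lim and Maire \cite{BLM} restrict the completions in terms of class groups, while Ozaki \cite{Oz25} and Kataoka and Ozaki \cite{KO} show that for an $\ell$-group $G$, with $\ell$ odd, every $\Z_\ell[G]$-lattice compatible with \eqref{eq:Herbrand} occurs up to free summands. We know of no result that prescribes the global half. The difficulty is that it depends on the class group $\Cl_F$ at all prime numbers at once, whereas the known constructions control one prime number at a time.

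The global half is the subject of a paper of Bartel, Johnston and Lenstra \cite{BJL}. Let $\G_0(\Z[G])$ be the Grothendieck group of finitely generated $\Z[G]$-modules. Its torsion subgroup is finite, and for $G$ of prime order $\ell$ it is the class group of $\Q(\zeta_\ell)$. This subgroup contains $[\Cl_F]$, and by \eqref{eq:Herbrand} it also contains
\[
u(F/K)=[\cO_F^\times]-[K:\Q]\cdot[\Z[G]]+[\Z].
\]
Chinburg's $\Omega(3)$ conjecture \cite{Chi} implies the equality
\begin{equation}\label{eq:Chinburg}
u(F/K)=[\Cl_F],
\end{equation}
which is equivalent to the conjecture on Arakelov class groups formulated in \cite[\S5]{BJL}; see \cite[\S6]{BJL}. The heuristic proposed in that paper corrects the one of Cohen, Lenstra and Martinet by imposing \eqref{eq:Chinburg}, and nothing else. This presupposes that the two sides of \eqref{eq:Chinburg} vary freely, and that they obey no finer law. Our first two results are unconditional statements to that effect, for varying base fields.

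\begin{theorem}\label{thm:classes}
For every $c\in\G_0(\Z[G])_{\tors}$ there are infinitely many totally real $G$-extensions $F/K$, all of the same degree over $\Q$, such that
\[
u(F/K)=[\Cl_F]=c.
\]
\end{theorem}

\begin{theorem}\label{thm:only}
Let $T$ be a finite abelian group, and let $\psi\colon\G_0(\Z[G])_{\tors}\to T$ be a homomorphism. Let $\phi$ be a $T$-valued function on isomorphism classes of finite $\Z[G]$-modules that is additive on direct sums. Suppose that $\phi(\Cl_F)-\psi(u(F/K))$ takes the same value for all totally real $G$-extensions $F/K$. Then $\phi(B)=\psi([B])$ for all but finitely many simple $\Z[G]$-modules $B$.
\end{theorem}\noindent
For instance, \eqref{eq:Chinburg} admits no refinement in which the class of $\Cl_F$ is taken in a larger ray class group.

The heuristic of \cite{BJL} is formulated over the quotient $\Lambda$ of $\Z[\frac1{2\#G}][G]$ by the ideal generated by $\sum_{g\in G}g$. Over this ring we obtain actual isomorphisms.

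\begin{corollary}\label{cor:Lambda}
\begin{enumerate}
\item[(a)] Let $I$ be a $\Lambda$-lattice with $\Q\otimes I\cong\Q\otimes\Lambda$. Then infinitely many totally real $G$-extensions $F/K$ satisfy
\[
\Lambda\otimes_{\Z[G]}\cO_F^\times\cong I\oplus\Lambda^{[K:\Q]-1}.
\]
\item[(b)] For every $n\geq 1$ there is a number field $K$ such that, for each $c\in\G_0(\Lambda)_{\tors}$, at least $n$ totally real $G$-extensions $F$ of $K$ satisfy
\[
[\Lambda\otimes_{\Z[G]}\cO_F^\times]-[K:\Q]\cdot[\Lambda]=[\Lambda\otimes_{\Z[G]}\Cl_F]=c.
\]
\end{enumerate}
\end{corollary}\noindent
The method also works without inverting any prime numbers, and then gives a local--global principle for unit lattices.

\begin{theorem}\label{thm:localglobal}
Let $F/K$ be a totally real $G$-extension. Suppose that $G$ is cyclic, or that $\#G$ is odd and $F/K$ is unramified. Let $M$ be a $\Z[G]$-lattice with $\Z_\ell\otimes M\cong\Z_\ell\otimes E_F$ for all prime numbers $\ell$. Then there are an integer $s\geq0$ and infinitely many totally real extensions $K'/K$, of degree coprime to $\#G$, such that
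\[
E_{FK'}\cong M\oplus\Z[G]^s.
\]
\end{theorem}\noindent
We will prove this for every $G$, under a weaker hypothesis on $F/K$; see Theorem \ref{thm:localglobalStronger}. Together with \cite{KO}, it settles both halves of the problem for groups of odd prime power order, up to free summands.

\begin{theorem}\label{thm:lgroups}
Let $G$ have odd prime power order, and let $M$ be a $\Z[G]$-lattice. Then the following are equivalent:
\begin{enumerate}
\item[(a)] the $\Q[G]$-module $(\Q\otimes M)\oplus\Q$ is free;
\item[(b)] for some $s\geq0$, infinitely many totally real $G$-extensions $F/K$ satisfy $E_F\cong M\oplus\Z[G]^s$.
\end{enumerate}
\end{theorem}\noindent
We stress what is not proved here. We do not prove \eqref{eq:Chinburg} for all extensions, and we prove no statement about frequencies. Our base fields vary and have large degree. It remains open whether every class occurs infinitely often over a fixed base field, as the heuristic predicts.

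Our constructions do not control the class group at all prime numbers. Instead, they force the uncontrolled part to have trivial class. We replace $K$ by an extension $K'$ of $p$-power degree, for a large prime number $p$, built from a Frobenius--Wielandt group \cite{Wie}. With $F'=FK'$, we arrange that
\begin{equation}\label{eq:step}
\Cl_{F'}\cong\Cl_F\oplus B\oplus(\Z[G]\otimes C),\qquad \cO_{F'}^\times\cong\cO_F^\times\oplus P.
\end{equation}
Here $B$ is a prescribed $\F_p[G]$-module, $C$ is a finite abelian group about which we know nothing, and $P$ is projective with the same class as $B$. The shape of \eqref{eq:step} extends well-known relations between class groups in Frobenius extensions; see for example \cite{Lem}. The groups that we need go back to Scoppola \cite{Sco} and to Malestein and Putman \cite{MP}. To prescribe $B$ we adapt the technique of Ozaki \cite{Oz11} and of Hajir, Maire and Ramakrishna \cite{HMR}, in which a large supply of units is used to kill commutators.

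The paper is organised as follows. Section \ref{sec:prelims} collects standard facts, and Section \ref{sec:covers} contains the group theory. In Section \ref{sec:layers} we compute the effect of our base changes on units and class groups, and in Section \ref{sec:construction} we construct them. Theorems \ref{thm:classes} and \ref{thm:only} and Corollary \ref{cor:Lambda} are proved in Section \ref{sec:classes}, and Theorems \ref{thm:localglobal} and \ref{thm:lgroups} in Section \ref{sec:localglobal}.

\section{Preliminaries}\label{sec:prelims}\noindent
In this section we recall what we need on integral representations and on Tate sequences. Unadorned tensor products are over $\Z$. For an abelian group $M$, written additively or multiplicatively, $M/p$ denotes $\F_p\otimes M$. If $M$ is finite, then $M\{p\}$ denotes its Sylow $p$-subgroup. The class number of a number field $L$ is denoted by $h_L$.

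\subsection{Projective modules}
All modules in this subsection are finitely generated. We write $\K_0(\Z[G])$ for the Grothendieck group of $\Z[G]$-modules of finite projective dimension, and $\Cl(\Z[G])$ for its quotient by the subgroup generated by $[\Z[G]]$. The class of $M$ in $\Cl(\Z[G])$ is denoted by $(M)$.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] A $\Z[G]$-module has finite projective dimension if and only if it is cohomologically trivial. Such a module is projective if it is torsion-free.
\item[(b)] Every projective $\Z[G]$-module is locally free. For every $N\geq1$, it embeds in a free module with finite cokernel of order coprime to $N$.
\item[(c)] The group $\Cl(\Z[G])$ is finite. Projective modules of the same rank $r\geq2$ and the same class are isomorphic.
\item[(d)] The image of the map $\Cl(\Z[G])\to\G_0(\Z[G])$ given by $(P)\mapsto[P]-\rk P\cdot[\Z[G]]$ is the kernel of $\G_0(\Z[G])\to\G_0(\Q[G])$, and equals $\G_0(\Z[G])_{\tors}$.
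\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapter IX]{Ser} for (a), \cite[\S31, \S32]{CR1} for (b), \cite[\S39, \S41, \S49]{CR2} for (c), and \cite{Swa} or \cite[\S39]{CR2} for (d).
\end{proof}\noindent
We call $M$ \emph{negligible} if it has finite projective dimension and $(M)=0$. If all terms but one of a finite exact sequence, beginning and ending with $0$, are negligible, then so is the remaining term. In particular, the cokernel of an injection of free modules is negligible. We will use two instances of this.

First, $\Z[G]\otimes C$ is negligible for every finite abelian group $C$, and its class in $\G_0(\Z[G])$ is $0$. Secondly, if $k=1+m\cdot\#G$ with $m\geq 0$, then the trivial module $\Z/k\Z$ is negligible, since it is the cokernel of multiplication by $1+m\sum_{g\in G}g$ on $\Z[G]$.

\subsection{Tate sequences}
Let $N/K$ be a Galois extension of number fields with group $\Gamma$. We call a finite set $S$ of places of $K$ \emph{large} if it contains the Archimedean and the ramified places, and the $S$-class group of every intermediate field is trivial.

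For an intermediate field $k$, let $U_{k,S}$ be its group of $S$-units. Let $Y_{k,S}$ be the free abelian group on the places of $k$ above $S$, let $X_{k,S}$ be the kernel of the degree map $Y_{k,S}\to\Z$ that sends every place to $1$, and let $I_{k,S}$ be the group of fractional ideals supported above $S$. For large $S$ we have an exact sequence
\begin{equation}\label{eq:Sunits}
0\longrightarrow\cO_k^\times\longrightarrow U_{k,S}\longrightarrow I_{k,S}\longrightarrow\Cl_k\longrightarrow0.
\end{equation}
By \cite[II, Th\'eor\`eme 5.1]{Tat} there is also an exact sequence of finitely generated $\Z[\Gamma]$-modules
\begin{equation}\label{eq:Tate}
0\longrightarrow U_{N,S}\longrightarrow A_0\longrightarrow A_1\longrightarrow X_{N,S}\longrightarrow0
\end{equation}
with $A_0$ and $A_1$ cohomologically trivial.

For a subgroup $J\subset\Gamma$ with fixed field $k$, write $N_J=\sum_{\gamma\in J}\gamma$. The rule $N_Jw\mapsto w|_k$ identifies $N_JY_{N,S}$ with $Y_{k,S}$, and $N_JX_{N,S}$ with $X_{k,S}$.

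\begin{lemma}\label{lem:Tate}
With this notation, \eqref{eq:Tate} induces an exact sequence
\[
0\longrightarrow U_{k,S}\longrightarrow A_0^J\longrightarrow A_1^J\longrightarrow N_JX_{N,S}\longrightarrow0
\]
of modules over the normaliser of $J$.
\end{lemma}

\begin{proof}
Since $S$ contains the ramified places, $H^1(J,U_{N,S})$ embeds in the $S$-class group of $k$, and so vanishes. This gives exactness at $A_1^J$. Exactness on the right follows from $A_1^J=N_JA_1$.
\end{proof}

\section{Wielandt covers}\label{sec:covers}\noindent
Few finite groups act freely on the non-zero vectors of a representation. In this section we show that every finite group has a cover for which a substitute is available.

\begin{definition}
A \emph{Wielandt cover} of $G$ is a finite group $\Delta$ with a surjection $\Delta\to G$, with kernel $H$ say, such that $\Delta$ has a non-zero complex representation in which no element of $\Delta\setminus H$ has the eigenvalue $1$.
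\end{definition}\noindent
A cyclic group is a Wielandt cover of itself. For groups of prime power order, the next result is essentially contained in \cite{Sco}. The first paragraph of the proof is the construction of \cite[\S2]{MP}.

\begin{proposition}\label{prop:cover}
The group $G$ has a Wielandt cover whose kernel $H$ is nilpotent, and such that every prime divisor of $\#H$ divides $\#G$.
\end{proposition}

\begin{proof}
Write $G=\Phi/\Phi_0$ with $\Phi$ free of finite rank. Then $\Phi_0$ is free, on $y_1,\dots,y_n$ say. Let $\ell$ be a prime divisor of $\#G$, and let $N\geq n$ be a power of $\ell$. Restricting the norm form of $\F_{\ell^N}/\F_\ell$ to a subspace, we obtain a homogeneous polynomial $f\in\F_\ell[t_1,\dots,t_n]$ of degree $N$ with no zero in $\F_\ell^n\setminus\{0\}$. Let $\fm$ be the augmentation ideal of the free associative algebra $\F_\ell\langle X_1,\dots,X_n\rangle$ truncated above degree $N$. Map $\Phi_0$ to the finite $\ell$-group $1+\fm$ by $y_i\mapsto1+X_i$. If $y\in\Phi_0$ has image $a$ in $\Phi_0/\Phi_0^\ell[\Phi_0,\Phi_0]=\F_\ell^n$, then $y^N$ maps to the element $1+(\sum a_iX_i)^N$ of the central subgroup $1+\fm^N$. Define a linear map $\lambda\colon\fm^N\to\F_\ell$ by sending $X_1^{e_1}\cdots X_n^{e_n}$ to the coefficient of $t_1^{e_1}\cdots t_n^{e_n}$ in $f$, and all other words to $0$. Then $\lambda((\sum a_iX_i)^N)=f(a)$. Inducing the character $1+z\mapsto\zeta_\ell^{\lambda(z)}$ to $1+\fm$ gives a representation $\tau_\ell$ of $\Phi_0$, whose image is an $\ell$-group, and in which $y^N$ is a scalar of order $\ell$ whenever $a\neq0$.

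Let $\tau$ be the tensor product of the $\tau_\ell$ over all $\ell\mid\#G$. Suppose that $y\notin\Phi_0^\ell[\Phi_0,\Phi_0]$ for one such $\ell$. Then a suitable power of $y$ is a non-trivial scalar in $\tau_\ell$ and acts trivially in the other factors, so $y$ has no non-zero fixed vector in $\tau$. The condition on $y$ is invariant under conjugation by $\Phi$, so the same is true in the representation $\rho$ of $\Phi$ induced from $\tau$.

Now let $g\in\Phi\setminus\Phi_0$. We claim that $\rho(g)$ has no non-zero fixed vector. Replacing $g$ by a power, we may assume that it has prime order $\ell$ modulo $\Phi_0$. The group $\langle g\rangle\Phi_0$ is free, so its map onto $\langle g\rangle\Phi_0/\Phi_0\cong\Z/\ell\Z$ lifts to a homomorphism $\theta$ to $\Z$. Then $\theta/\ell$ is a homomorphism $\Phi_0\to\Z$ whose value on $g^\ell$ is coprime to $\ell$. Hence $g^\ell\notin\Phi_0^\ell[\Phi_0,\Phi_0]$, and the claim follows.

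In particular $\ker\rho\subset\Phi_0$, and we take $\Delta=\rho(\Phi)$ and $H=\rho(\Phi_0)$. The group $H$ embeds in a product of copies of $\tau(\Phi_0)$, which gives the remaining assertions.
\end{proof}

\begin{notation}\label{not:cover}
Until the end of Section \ref{sec:construction} we fix a Wielandt cover $\Delta$ of $G$, with kernel $H$. Taking a multiple of the sum of the Galois conjugates of the given representation, we obtain a non-zero $\Z[\Delta]$-lattice $\cV$ in which no element of $\Delta\setminus H$ fixes a non-zero vector. We let $p$ be a prime number not dividing $2\cdot\#\Delta$, and put
\[
V=\cV/p,\qquad \Gamma=V\rtimes\Delta,\qquad R=\Z[V]^H,\qquad e=N_V/\#V\in R[1/p].
\]
\end{notation}\noindent
Since $p\nmid\#\Delta$, the endomorphism $g-1$ of $V$ is bijective for every $g\in\Delta\setminus H$. Thus the stabiliser in $\Delta$ of a non-zero vector of $V$, or of a non-trivial character of $V$, lies in $H$. It follows that $\#V\equiv1\bmod\#G$. The group $G=\Delta/H$ acts on the ring $R$ by conjugation.

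\begin{lemma}\label{lem:induced}
Let $M$ be a finite $R$-module of order coprime to $p$, with an action of $G$ such that $g(rx)=g(r)g(x)$ for all $g\in G$, $r\in R$ and $x\in M$. Then there is an isomorphism of $\Z[G]$-modules $(1-e)M\cong\Z[G]\otimes C$ for some finite abelian group $C$.
\end{lemma}

\begin{proof}
Put $R'=(1-e)R[1/p]$, and let $k$ be an algebraically closed field of characteristic different from $p$. Since $\Z[V]$ is a permutation module for $H$, we have $k\otimes R=k[V]^H$. Hence the homomorphisms $R'\to k$ correspond to the $H$-orbits of non-trivial characters $V\to k^\times$, and $G$ permutes these freely. By \cite[Theorem 1.3]{CHR}, the ring $R'$ is a Galois extension of $R_0=(R')^G$ with group $G$, and
\[
(1-e)M\cong R'\otimes_{R_0}C,\qquad C=((1-e)M)^G.
\]
Let $m=\#M$. The ring $R_0/mR_0$ is finite, so its Galois extension $R'/mR'$ has a normal basis \cite[Theorem 4.2]{CHR}. The lemma follows.
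\end{proof}

\section{Unit groups and class groups in a layer}\label{sec:layers}\noindent
In this section we describe the base changes to be used, and determine their effect. Let $L/K$ be a totally real $\Delta$-extension with $p\nmid h_L$, and put $F=L^H$.

\begin{definition}
A \emph{layer} over $L/K$ is a $\Gamma$-extension $L'/K$ such that $(L')^V=L$, compatibly with the actions of $\Delta$, and such that $L'/L$ is ramified only above primes of $K$ that split completely in $L$.
\end{definition}\noindent
Given a layer, we put $K'=(L')^\Delta$ and $F'=(L')^H$. Since $p$ is odd, $L'$ is totally real. We have $[K':K]=\#V$, and $L'=LK'$, and $F'=FK'$. Moreover $L'/K'$ is a $\Delta$-extension and $F'/K'$ is a $G$-extension.

\begin{proposition}\label{prop:classgroup}
Extension of ideals embeds $\Cl_F$ in $\Cl_{F'}$, and there is a finite abelian group $C$ such that, as $\Z[G]$-modules,
\[
\Cl_{F'}\cong\Cl_F\oplus\Cl_{L'}\{p\}^H\oplus(\Z[G]\otimes C).
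\]
\end{proposition}

\begin{proof}
Since $p\nmid\#H$, we have $p\nmid h_F$ and $\Cl_{F'}\{p\}=\Cl_{L'}\{p\}^H$. Since $[F':F]$ is a power of $p$, the map $\Cl_F\to\Cl_{F'}$ is injective.

The ring $R$ acts on the group of fractional ideals of $L'$, and we claim that it preserves the subgroup of ideals extended from $F'$. It is spanned by the elements $t_v=\sum_{h\in H/H_v}hvh^{-1}$, where $v\in V$ and $H_v$ is the centraliser of $v$ in $H$. If $\fa$ is an ideal of $F'$, then $v(\fa)$ is an ideal of $v(F')$, which is a subfield of $(L')^{H_v}$. The ideal $t_v\fa$ is the norm of $v(\fa)$ from $(L')^{H_v}$ to $F'$, which proves the claim.

The ring $R$ also preserves $(F')^\times$, so it acts on $\Cl_{F'}$, compatibly with $G$. The element $N_V$ acts as the norm to $F$ followed by extension of ideals. Thus, if $M$ is the part of $\Cl_{F'}$ of order coprime to $p$, then $eM$ is the image of $\Cl_F$. Now apply Lemma \ref{lem:induced} to $M$.
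\end{proof}\noindent
To treat the units we will compare the Tate sequences of $F$ and $F'$. The next two lemmas deal with the terms that arise.

\begin{lemma}\label{lem:ct}
If $A$ is a finitely generated cohomologically trivial $\Z[\Gamma]$-module, then the $\Z[G]$-module $\nu(A)=A^H/A^{VH}$ is negligible.
\end{lemma}

\begin{proof}
By the snake lemma, $\nu$ is exact on short exact sequences of cohomologically trivial modules. By Lemma \ref{lem:standard}(a) and (b), it therefore suffices to consider the case that $A$ is free, and the case that $A$ is finite of order coprime to $\#\Gamma$. In the first case, $A^H$ and $A^{VH}$ are free over $\Z[G]$. In the second case we have $\nu(A)\cong(1-e)A^H$, and Lemma \ref{lem:induced} applies.
\end{proof}

\begin{lemma}\label{lem:places}
Let $v_0$ be a place of $K$, and let $Y$ and $Y'$ be the free abelian groups on the places above $v_0$ of $F$ and of $F'$, respectively. Define $j\colon Y\to Y'$ by $w\mapsto\sum_{w'\mid w}n_{w'}w'$, where either every $n_{w'}$ is the local degree of $F'/F$ at $w'$, or $v_0$ is finite and every $n_{w'}$ is the ramification index. Then the cokernel of $j$ is negligible.
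\end{lemma}

\begin{proof}
If $v_0$ splits completely in $F$, then $j$ is an injection of free $\Z[G]$-modules, and we are done. So suppose that it does not. Then $v_0$ is finite, and $L'/L$ is unramified above $v_0$.

Let $D\subset\Gamma$ be a decomposition group at $v_0$, with inertia subgroup $I$. We have $I\cap V=1$ and $D\not\subset VH$. Since $D/I$ is cyclic, $[D,D\cap V]$ is contained in $I\cap V$, so $D\cap V$ is central in $D$. An element of $D$ outside $VH$ centralises no non-trivial element of $V$, so $D\cap V=1$. By the Schur--Zassenhaus theorem, we may replace $D$ by a conjugate and assume that $D\subset\Delta$.

The places of $F'$ above $v_0$ form the $G$-set $H\backslash\Gamma/D$. Call those in $H\backslash\Delta/D$ \emph{distinguished}. Above each place of $F$ dividing $v_0$ there is exactly one distinguished place, and its local degree is $1$. Hence the composite of $j$ with the projection onto the span of the distinguished places is an isomorphism. The cokernel of $j$ is therefore the permutation module on the remaining places.

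These places are the double cosets $Hv\delta D$ with $1\neq v\in V$ and $\delta\in\Delta$. If $g\in\Delta$ fixes such a double coset, then $hg$ centralises $v$ for some $h\in H$, and so $g\in H$. Thus $G$ permutes them freely, and the cokernel is free.
\end{proof}

\begin{theorem}\label{thm:units}
For every layer, the $\Z[G]$-module $P=\cO_{F'}^\times/\cO_F^\times$ is projective of rank $[K':\Q]-[K:\Q]$, and its class in $\Cl(\Z[G])$ is $(\Cl_{L'}\{p\}^H)$. In particular, we have $\cO_{F'}^\times\cong\cO_F^\times\oplus P$ and
\[
u(F'/K')-u(F/K)=[\Cl_{L'}\{p\}^H]=[\Cl_{F'}]-[\Cl_F].
\]
\end{theorem}

\begin{proof}
Choose a large set $S$ and a sequence \eqref{eq:Tate} for $L'/K$. The sequence of Lemma \ref{lem:Tate} for $J=VH$ is a subcomplex of the one for $J=H$. Passing to the quotient gives an exact sequence of $\Z[G]$-modules
\begin{equation}\label{eq:quotient}
0\to U_{F',S}/U_{F,S}\to\nu(A_0)\to\nu(A_1)\to X_{F',S}/jX_{F,S}\to0.
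\end{equation}
Here $j$ is induced by the inclusion $N_{VH}Y_{L',S}\subset N_HY_{L',S}$, so it is the map of Lemma \ref{lem:places} defined by the local degrees. It multiplies degrees by $\#V$, so we have an exact sequence
\[
0\longrightarrow X_{F',S}/jX_{F,S}\longrightarrow Y_{F',S}/jY_{F,S}\longrightarrow\Z/(\#V)\Z\longrightarrow0.
\]
Its middle term is negligible by Lemma \ref{lem:places}, and its last term is negligible since $\#V\equiv1\bmod\#G$. Together with Lemma \ref{lem:ct}, this shows that the last three terms of \eqref{eq:quotient} are negligible. Hence so is $U_{F',S}/U_{F,S}$.

By Proposition \ref{prop:classgroup}, the sequence \eqref{eq:Sunits} for $F$ is a subcomplex of the one for $F'$. We obtain an exact sequence
\[
0\longrightarrow P\longrightarrow U_{F',S}/U_{F,S}\longrightarrow I_{F',S}/I_{F,S}\longrightarrow\Cl_{F'}/\Cl_F\longrightarrow0.
\]
The two middle terms are negligible, the second of them by Lemma \ref{lem:places}. The last term is the direct sum of a negligible module and of $\Cl_{L'}\{p\}^H$, whose order is coprime to $\#G$. Thus $P$ has finite projective dimension and the asserted class.

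It remains to see that $P$ is torsion-free. If a power of $x\in\cO_{F'}^\times$ lies in $F$, then $v\mapsto v(x)/x$ is a homomorphism $V\to\{\pm1\}$. It is trivial because $p$ is odd, so $x\in F$. Hence $P$ is projective. Its rank is given by Dirichlet's theorem, and the final equalities follow, the second one from Proposition \ref{prop:classgroup}.
\end{proof}

\section{Layers with prescribed $p$-class group}\label{sec:construction}\noindent
In this section we construct layers. We keep the assumptions of Section \ref{sec:layers}, and write $\cA$ for the semisimple ring $\F_p[\Delta]$.

For a prime $\fq$ of $K$, put $L_\fq=L\otimes_KK_\fq$, and let $\cO_\fq$ be its maximal order. If $S$ is a finite set of finite primes of $K$, then $U_S$ denotes the group of elements of $L^\times$ that are units outside $S$. We write $U=U_\emptyset$.

\begin{lemma}\label{lem:Chebotarev}
Let $S$ be a finite set of finite primes of $K$, and let $\lambda\colon U_S/p\to\cA$ be $\cA$-linear. Then there are infinitely many primes $\fq\notin S$ of $K$, split completely in $L(\mu_p)$, for which there is an $\cA$-isomorphism $\cO_\fq^\times/p\cong\cA$ with the following two properties:
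\begin{enumerate}
\item[(a)] it identifies the natural map $U_S/p\to\cO_\fq^\times/p$ with $\lambda$;
\item[(b)] the element corresponding to $1\in\cA$ is supported at a single prime $\fQ$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1(x)$ be the coefficient of the identity element in $\lambda(x)$, and let $\zeta$ generate $\mu_p$. The field $\Omega=L(\mu_p,U_S^{1/p})$ is Galois over $K$. Since $[L(\mu_p):L]$ is coprime to $p$, Kummer theory identifies $\Gal(\Omega/L(\mu_p))$ with $\Hom(U_S/p,\mu_p)$. By Chebotarev's theorem, infinitely many primes of $\Omega$, not above $S$ or $p$, have Frobenius element over $K$ equal to $x\mapsto\zeta^{\lambda_1(x)}$.

Take such a prime, and let $\fQ$ and $\fq$ be the primes of $L$ and $K$ below it. Then $\fq$ splits completely in $L(\mu_p)$. For a unit $x$ at $\fQ$, define $\ind(x)\in\F_p$ by the congruence $x^{(\mathrm N\fq-1)/p}\equiv\zeta^{\ind(x)}$ modulo the chosen prime. We have $\ind=\lambda_1$ on $U_S$, and $x\mapsto\sum_{g\in\Delta}\ind(g^{-1}x)g$ is the required isomorphism.
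\end{proof}\noindent
Let $S$ be a finite set of primes of $K$ that split completely in $L(\mu_p)$. Let $M_S$ be the maximal abelian extension of $L$ of exponent $p$ that is unramified outside $S$; it is Galois over $K$. Since $p$ is odd and $p\nmid h_L$, class field theory gives, for every subset $S'\subset S$, an exact sequence of $\cA$-modules
\begin{equation}\label{eq:CFT}
U_{S'}/p\longrightarrow\bigoplus_{\fq\in S'}L_\fq^\times/p\ \oplus\bigoplus_{\fq\in S\setminus S'}\cO_\fq^\times/p\longrightarrow\Gal(M_S/L)\longrightarrow0.
\end{equation}
Suppose that $\Gal(M_S/L)$ has $V$ as an $\cA$-module quotient. The corresponding subfield of $M_S$ is Galois over $K$, and its group is an extension of $\Delta$ by $V$. This extension splits since $p\nmid\#\Delta$, so the subfield is a layer.

\begin{corollary}\label{cor:exists}
There exists a layer over $L/K$.
\end{corollary}

\begin{proof}
Let $S$ consist of $\dim V$ primes given by Lemma \ref{lem:Chebotarev} for the zero map $U/p\to\cA$. By \eqref{eq:CFT} with $S'=\emptyset$, the module $\Gal(M_S/L)$ is free of rank $\dim V$, so it surjects onto $V$.
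\end{proof}

\begin{theorem}\label{thm:construction}
Let $B$ be a finite $\cA$-module, put $n=\dim V+\dim B$, and suppose that $[K:\Q]>n(n+1)/2$. Then there are infinitely many layers $L'$ over $L/K$ such that $\Cl_{L'}\{p\}\cong B$ as $\Z[\Delta]$-modules.
\end{theorem}

\begin{proof}
Put $W=V\oplus B$. Since $V\neq0$, we can choose an $\F_p$-basis $x_1,\dots,x_n$ of $W$ none of whose members lies in $B$. Let $\pi\colon\cA^n\to W$ be the surjection that sends the standard basis to $x_1,\dots,x_n$. By \eqref{eq:Herbrand} and the condition $p\nmid2\cdot\#\Delta$, we have $U/p\oplus\F_p\cong\cA^{[K:\Q]}$. We can therefore write
\[
U/p=W_0\oplus W_1\oplus W_2,\qquad W_1\cong\cA^{n(n-1)/2},\quad W_2\cong\cA^n.
\]

We first choose primes that will kill commutators. By Lemma \ref{lem:Chebotarev} there is a set $S_1$ of distinct primes $\fq_{ij}$, for $1\leq i<j\leq n$, such that the map $U/p\to\bigoplus_{\fq\in S_1}\cO_\fq^\times/p$ is identified with the projection onto $W_1$. For $\fq=\fq_{ij}$, let $\fQ_{ij}$ be the prime given by part (b) of that lemma. The $\cA$-module $L_\fq^\times/p$ is free of rank $2$, with a basis consisting of a unit $\varepsilon$ and a uniformiser $\varpi$, both supported at $\fQ_{ij}$. Define an $\cA$-linear map $\phi_\fq\colon L_\fq^\times/p\to W$ by $\varepsilon\mapsto x_i$ and $\varpi\mapsto x_j$. Let $\phi\colon U_{S_1}/p\to W$ be induced by the sum of the $\phi_\fq$. The module $U/p$ embeds in $U_{S_1}/p$, and $\phi$ vanishes on $W_2$.

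Next we choose primes that make these local maps global. Since $\cA$ is semisimple, there is an $\cA$-linear map $\lambda\colon U_{S_1}/p\to\cA^n$ with
\[
\pi\circ\lambda=-\phi,\qquad\lambda(W_2)=\ker\pi.
\]
Indeed, on $W_2$ take any surjection onto $\ker\pi$, and on a complement of $W_2$ take any lift of $-\phi$. By Lemma \ref{lem:Chebotarev} there is a set $S_2$ of $n$ further primes such that the map $U_{S_1}/p\to\bigoplus_{\fq\in S_2}\cO_\fq^\times/p$ is identified with $\lambda$. Put $S=S_1\cup S_2$.

We claim that $\Gal(M_S/L)\cong W$. By \eqref{eq:CFT} with $S'=S_1$, the maps $\phi_\fq$ and $\pi$ together define a surjection $\Gal(M_S/L)\to W$. On the other hand, the image of $U/p$ in $\bigoplus_{\fq\in S_1}\cO_\fq^\times/p\oplus\cA^n$ projects onto the first summand and contains $0\oplus\ker\pi$. So \eqref{eq:CFT} with $S'=\emptyset$ shows that $\Gal(M_S/L)$ is a quotient of $\cA^n/\ker\pi\cong W$. This proves the claim.

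By construction, every inertia group in $W$ above $S$ is generated by a $\Delta$-conjugate of some $x_i$, and the decomposition group at $\fQ_{ij}$ is $\langle x_i,x_j\rangle$. Let $L'$ be the fixed field of $B$ in $M_S$. It is a layer. The inertia groups meet $B$ trivially, so $M_S/L'$ is unramified, and $L'/L$ is ramified above every prime in $S$. Since there are infinitely many choices for $S_2$, we obtain infinitely many layers.

Finally, let $M^*$ be the Hilbert $p$-class field of $L'$. It contains $M_S$, and we must show that the two are equal. Put $\cP=\Gal(M^*/L)$, a finite $p$-group. Its inertia groups have order $p$ above $S$ and are trivial elsewhere, and they generate $\cP$ because $p\nmid h_L$. Hence $\cP^{\mathrm{ab}}$ has exponent $p$, and so equals $\Gal(M_S/L)=W$.

Every decomposition group in $\cP$ is abelian, since its inertia subgroup, being normal of order at most $p$, is central, and the quotient is cyclic. Thus $x_i$ and $x_j$ have commuting lifts to $\cP$ for all $i<j$. The commutator pairing
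\[
\textstyle\bigwedge^2W\longrightarrow[\cP,\cP]/[\cP,[\cP,\cP]]
\]
is therefore both surjective and zero. Since $\cP$ is nilpotent, it is abelian. Hence $M^*=M_S$, and the Artin map gives $\Cl_{L'}\{p\}\cong\Gal(M_S/L')=B$.
\end{proof}\noindent
If $H$ acts trivially on $B$, then Proposition \ref{prop:classgroup} and Theorem \ref{thm:units} show that these layers satisfy \eqref{eq:step}.

\section{Prescribing the class}\label{sec:classes}\noindent
In this section we iterate the construction, and prove the first three results of the introduction. For a totally real $G$-extension we put
\[
\Psi(F/K)=u(F/K)-[\Cl_F]\in\G_0(\Z[G])_{\tors}.
\]

\begin{proposition}\label{prop:iterate}
Let $\Delta$ be a Wielandt cover of $G$ with kernel $H$, let $L/K$ be a totally real $\Delta$-extension, and put $F=L^H$. Let $c\in\Cl(\Z[G])$ and $t\geq0$. Then there are infinitely many totally real extensions $K'/K$, all of the same degree, coprime to $\#\Delta$, such that $F'=FK'$ has the following properties:
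\begin{enumerate}
\item[(a)] $\cO_{F'}^\times\cong\cO_F^\times\oplus P$, with $P$ projective of rank at least $t$ and $(P)=c$;
\item[(b)] $\Psi(F'/K')=\Psi(F/K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A layer over $L/K$ gives a new totally real $\Delta$-extension $L'/K'$. The construction can therefore be repeated, with a new prime number $p$ that does not divide $2\cdot\#\Delta$ or the new class number. By Theorem \ref{thm:units}, each step preserves $\Psi$ and adds a projective summand of positive rank to the unit group.

Put $n=\rk_\Z\cV+\#G$. We first apply Corollary \ref{cor:exists} until the base field has degree greater than $n(n+1)/2$ and the accumulated projective summand $P_1$ has rank at least $t$.

Let $\mathcal C\subset\Cl(\Z[G])$ be the set of those classes that are attained by simple modules of arbitrarily large characteristic. Since $\Cl(\Z[G])$ is finite, all simple modules of sufficiently large characteristic have their class in $\mathcal C$. By Lemma \ref{lem:standard}(b), the set $\mathcal C$ therefore generates $\Cl(\Z[G])$. Using finiteness again, we can write
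\[
c-(P_1)=c_1+\dots+c_r,\qquad r\geq1,\quad c_i\in\mathcal C.
\]
We now perform $r$ further steps. At the $i$-th step, choose a simple $\Z[G]$-module $B$ of class $c_i$ whose characteristic $p$ divides neither $2\cdot\#\Delta$ nor the class number of the current top field. Its dimension is at most $\#G$, so Theorem \ref{thm:construction} applies to $B$, viewed as an $\F_p[\Delta]$-module. By Theorem \ref{thm:units}, the new projective summand has class $c_i$. At the last step there are infinitely many choices, all of the same degree.
\end{proof}\noindent
We need a starting point at which \eqref{eq:Chinburg} is known. As in the classical case of rational characters, symmetric groups supply one.

\begin{lemma}\label{lem:start}
Let $\Delta\to G$ be a surjection of finite groups with kernel $H$. Then there are totally real $\Delta$-extensions $L/K$ with $\Psi(L^H/K)=0$ and with $[K:\Q]$ arbitrarily large.
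\end{lemma}

\begin{proof}
Embed $\Delta$ in a symmetric group $S_n$, with $n$ as large as we please. By Hilbert's irreducibility theorem there is a totally real $S_n$-extension $L/\Q$. Put $K=L^\Delta$ and $F=L^H$, and choose a sequence \eqref{eq:Tate} for $L/\Q$. By \eqref{eq:Sunits} and Lemma \ref{lem:Tate}, we have
\[
\Psi(F/K)=[U_{F,S}]-[X_{F,S}]=[A_0^H]-[A_1^H].
\]
The rule $A\mapsto[A^H]$ defines a homomorphism $\K_0(\Z[S_n])\to\G_0(\Z[G])$. By Lemma \ref{lem:standard}(b), its source is generated by the free module and by the simple modules of characteristic $q>n$. The free module maps to a multiple of $[\Z[G]]$.

Since $\Q$ is a splitting field for $S_n$, a simple module of characteristic $q>n$ has the form $\mathcal L/q\mathcal L$ for some lattice $\mathcal L$. Its image is $[\mathcal L^H/q\mathcal L^H]$, which is $0$. Thus $\Psi(F/K)$ is a multiple of $[\Z[G]]$. Being torsion, it vanishes.
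\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Choose a Wielandt cover by Proposition \ref{prop:cover}, and let $L/K$ and $F=L^H$ be given by Lemma \ref{lem:start}. By Lemma \ref{lem:standard}(d), some $c'\in\Cl(\Z[G])$ maps to $c-u(F/K)$. Applied to $c'$, Proposition \ref{prop:iterate} gives infinitely many extensions $F'/K'$ of the same degree with $u(F'/K')=c$ and $\Psi(F'/K')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:only}]
Put $m=\#T$ and $G_1=G\times\Z/m\Z$. Let $\Delta$ be a Wielandt cover of $G_1$, with kernel $H$ and lattice $\cV$. Let $L/K$ be a totally real $\Delta$-extension with $[K:\Q]>n(n+1)/2$, where $n=\rk_\Z\cV+\#G$, and put $F=L^H$.

Let $B$ be a simple $\Z[G]$-module whose characteristic does not divide $2\cdot\#\Delta\cdot h_L$; this excludes only finitely many simple modules. Inflate $B$ to $G_1$, and apply Theorem \ref{thm:construction} to obtain a $G_1$-extension $F'/K'$. Restricting Proposition \ref{prop:classgroup} and Theorem \ref{thm:units} from $G_1$ to $G$ gives
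\[
\Cl_{F'}\cong\Cl_F\oplus B\oplus(\Z[G]\otimes C)^m,\qquad u(F'/(F')^G)=u(F/F^G)+[B].
\]
Since $m$ annihilates $T$, the values of $\phi(\Cl)-\psi(u)$ on the $G$-extensions $F'/(F')^G$ and $F/F^G$ differ by $\phi(B)-\psi([B])$. By hypothesis this difference is $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lambda}]
The ring $\Lambda$ is a maximal order, and the functor $\Lambda\otimes_{\Z[G]}\bullet$ is exact and annihilates $\Z$. Every element of the finite group $\G_0(\Lambda)_{\tors}$ is the class of a finite $\Lambda$-module. Hence the map $\G_0(\Z[G])_{\tors}\to\G_0(\Lambda)_{\tors}$ is surjective.

For (a), apply Theorem \ref{thm:classes} to a preimage of $[I]-[\Lambda]$. The extensions constructed in its proof have $d=[K:\Q]\geq2$. The locally free $\Lambda$-modules $\Lambda\otimes_{\Z[G]}\cO_F^\times$ and $I\oplus\Lambda^{d-1}$ have the same class in $\G_0(\Lambda)=\K_0(\Lambda)$, so they are stably isomorphic. Their rank is at least $2$, so they are isomorphic by Bass's cancellation theorem \cite[\S41]{CR2}.

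For (b), let $B_1,\dots,B_r$ be finite $\Lambda$-modules among whose classes every element of $\G_0(\Lambda)_{\tors}$ occurs $n$ times. Let $\pi_i\colon G^r\to G$ be the $i$-th projection. Apply Theorem \ref{thm:classes} to the group $G^r$ and the class of $\bigoplus_i\pi_i^*B_i$. This gives a $G^r$-extension $F/K$, and we let $F_i$ be the fixed field of $\ker\pi_i$.

View $\Lambda$ as a $\Z[G^r]$-algebra through $\pi_i$. Since $\#G$ is invertible in $\Lambda$, the functor $\Lambda\otimes_{\Z[G^r]}\bullet$ is exact. It sends $\cO_F^\times$ to $\Lambda\otimes_{\Z[G]}\cO_{F_i}^\times$, and $\Cl_F$ to $\Lambda\otimes_{\Z[G]}\Cl_{F_i}$. It sends $\pi_i^*B_i$ to $B_i$, and annihilates $\pi_j^*B_j$ for $j\neq i$. Thus $F_i/K$ satisfies the required equalities with $c=[B_i]$, and the fields $F_i$ are distinct.
\end{proof}

\section{A local--global principle for unit lattices}\label{sec:localglobal}\noindent
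In this section we prove Theorems \ref{thm:localglobal} and \ref{thm:lgroups}. We begin with the general form of the first.

\begin{theorem}\label{thm:localglobalStronger}
Let $F/K$ be a totally real $G$-extension. Suppose that there are a Wielandt cover $\Delta\to G$, with kernel $H$, and a totally real $\Delta$-extension $L/K$ such that $L^H=F$ as $G$-extensions of $K$. Let $M$ be a $\Z[G]$-lattice that is locally isomorphic to $E_F$. Then there are an integer $s\geq0$ and infinitely many totally real extensions $K'/K$, of degree coprime to $\#G$, such that $E_{FK'}\cong M\oplus\Z[G]^s$.
\end{theorem}

\begin{proof}
By Roiter's lemma \cite[\S31]{CR1}, the lattice $M$ embeds in $E_F$ with a finite cokernel $T$ of order coprime to $\#G$. Choose a surjection $\Z[G]^t\to T$. Its kernel $Q$ is projective of rank $t$. The fibre product $E_F\times_T\Z[G]^t$ is an extension of $\Z[G]^t$ by $M$, and also an extension of $E_F$ by $Q$. The first extension splits. So does the second, since $\Ext^1_{\Z[G]}(E_F,Q)=H^1(G,\Hom(E_F,Q))=0$. Hence
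\[
E_F\oplus Q\cong M\oplus\Z[G]^t.
\]
Proposition \ref{prop:iterate} gives infinitely many $K'$ of the same degree with $E_{FK'}\cong E_F\oplus P$, where $P$ is projective of rank $s=[K':\Q]-[K:\Q]\geq t+2$ and $(P)=(Q)$. By Lemma \ref{lem:standard}(c) we have $P\cong Q\oplus\Z[G]^{s-t}$, and therefore $E_{FK'}\cong M\oplus\Z[G]^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localglobal}]
We verify the hypothesis of Theorem \ref{thm:localglobalStronger}. If $G$ is cyclic, take $\Delta=G$ and $L=F$.

Suppose that $\#G$ is odd and that $F/K$ is unramified. Take $\Delta$ as in Proposition \ref{prop:cover}, so that $H$ is nilpotent of odd order. The main theorem of Neukirch \cite{Neu} states the following. If an embedding problem for $F/K$ has a finite solvable kernel of order coprime to the number of roots of unity in $F$, and is solvable at every place of $K$, then it has a surjective solution.

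The field $F$ contains only two roots of unity. Since $F/K$ is unramified, every local Galois group maps to $G$ through the trivial group or through $\hat\Z$, so this map lifts to $\Delta$. Thus $F/K$ embeds in a $\Delta$-extension $L/K$. As $\#\Delta$ is odd, $L$ is totally real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lgroups}]
That (b) implies (a) follows from \eqref{eq:Herbrand}. Assume (a), and let $\ell$ be the prime number dividing $\#G$. Kataoka and Ozaki \cite[Theorem 1.1 and Remark 3.3]{KO} prove the following. For every $\Z_\ell[G]$-lattice $M_\ell$ such that $(\Q_\ell\otimes_{\Z_\ell}M_\ell)\oplus\Q_\ell$ is free over $\Q_\ell[G]$, there is an unramified totally real $G$-extension $F/K$ with
\[
\Z_\ell\otimes E_F\cong M_\ell\oplus\Z_\ell[G]^r
\]
for some $r\geq0$.

Apply this to $M_\ell=\Z_\ell\otimes M$. Then $E_F$ and $M\oplus\Z[G]^r$ are isomorphic at $\ell$, so they have the same character. They are therefore also isomorphic at every other prime number $q$, since $\Z_q[G]$ is a maximal order. Theorem \ref{thm:localglobal}, applied to $M\oplus\Z[G]^r$, now gives (b).
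\end{proof}

\end{document}
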